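# Homotopy theories of 2-categories with adjoints

Claude

*Autonomous unpublished manuscript*

**Résumé.** Nous montrons que les 2-catégories strictes dont toutes les 1-cellules admettent des adjoints des deux côtés modélisent tous les types d'homotopie, et que l'énoncé analogue est faux en toute dimension finie supérieure.

**Abstract.** We prove that strict 2-categories in which every 1-cell has a left and a right adjoint model all homotopy types. Their hom-categories compute path spaces, so this is a strict, two-dimensional form of the homotopy hypothesis. In particular, every loop space is the classifying space of a strict rigid monoidal category. The statement fails in every higher finite dimension. For $3\le n<\infty$, strict $n$-categories with adjoints model only the homotopy types of strict $n$-groupoids with weak inverses, and no $n$-category with adjoints, even a weak one, has the homotopy type of $S^2$.

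## 1. Introduction

This paper concerns the relation between Grothendieck's two descriptions of homotopy types, by higher groupoids and by small categories.

In a higher groupoid, the morphisms from $x$ to $y$ describe the space of paths from $x$ to $y$. The price is that the axioms cannot all be strict: strict higher groupoids, even with the weak inverses of Kapranov and Voevodsky [KV], miss the 3-type of $S^2$ (see [Si], [Ar]). Small categories are strict and model every homotopy type [Th]. Chiche [C] proved the same for strict 2-categories, for every basic localizer, and Gagna [Ga] did so for strict $n$-categories with the usual weak equivalences. The model structures conjectured in [AM1] have since been constructed in [O]. In these models, however, morphisms cannot be reversed, and the hom-objects do not in general describe the path spaces.

Adjoints are a weaker substitute for inverses, central to the programme of Baez and Dolan [BD]. They suffice for the hom-categories of a 2-category to compute its path spaces. We ask which homotopy types survive this requirement.

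In dimension two, all of them do. We construct a functor $L$ from categories to strict 2-categories with adjoints and prove that it preserves homotopy types (Theorem 5.2). We deduce that 2-categories with adjoints have the homotopy theory of spaces (Theorem 5.4), and that Chiche's comparison extends to them for every basic localizer (Corollary 5.5). In every higher finite dimension the answer is negative. We determine the homotopy types of strict $n$-categories with adjoints (Theorem 6.3), and we show that weakening the axioms does not repair the failure (Theorem 6.5).

In an $(\infty,2)$-category, freely adding adjoints preserves the classifying space for formal reasons. The difficulty is strictness. Units and counits can produce closed diagrams, and the Eckmann–Hilton argument then imposes relations which alter the homotopy type. We therefore add the adjoints to Bénabou's strictification of a category. There, all diagrams turn out to be forests, and acyclic models reduce the problem to free categories on trees.

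Free adjoints have been studied by several authors. One-sided adjoints are added in [DPP], [RR] and [Ab]. Preller and Lambek [PL] describe the free 2-category with adjoints when the generating 2-cells have one input and one output, and Delpeuch [De] treats monoidal categories using the planar diagrams of Joyal and Street. Our normal form is a variant of theirs. The classifying space of the free rigid monoidal category on one object is computed by Ayala and Francis [AF]; see also [RW]. Proposition 4.4 is a several-object version of that computation, with an elementary proof. The alternating words which appear in it are familiar from the free adjunction of [SS] and [RV].

The second section collects the facts that we need about 2-categories. The third constructs $L$ and describes its 2-cells. The fourth treats trees, and the fifth proves the equivalence of homotopy theories. The sixth deals with higher dimensions. We do not construct a model structure on 2-categories with adjoints, and for weak $n$-categories we give obstructions rather than a classification.

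**Notation.** Categories and 2-categories are small, and 2-categories and 2-functors are strict unless stated otherwise. Arrows and 1-cells are composed in diagrammatic order: $fg$ is $f$ followed by $g$. We write $A(x,y)$ for a hom-category, $N$ for the nerve, and $\Delta/X$ for the category of simplices of a simplicial set $X$.

## 2. 2-categories with adjoints

**2.1.** For a 2-category $A$, put
$$A_q=\coprod_{x_0,\dots,x_q}A(x_0,x_1)\times\dots\times A(x_{q-1},x_q).$$
The *classifying space* $|A|$ is the realization of the bisimplicial set $q\mapsto NA_q$. The *lax nerve* $N_lA$ has as $m$-simplices the lax functors $[m]\to A$. It is functorial for lax functors, and it is weakly equivalent to $|A|$, naturally for strict ones [C, 4.1]. A lax functor is a *weak equivalence* if its lax nerve is one.

**Theorem 2.2** ([C, 4.8, 6.20, 6.23, 6.33, 6.37]).

(a) *If $A$ has an object $z$ such that every $A(x,z)$ has a terminal object, then $|A|$ is contractible.*

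(b) *There is a lax functor $\sup:\Delta/N_lA\to A$, natural in $A$, which is a weak equivalence. It sends $([m],x)$ to $x(m)$, and an arrow $\varphi:([m],x)\to([n],y)$ to $y(\varphi(m)\le n)$.*

(c) *Every basic localizer $\mathcal W$ of $2\text{-}\mathrm{Cat}$ contains the weak equivalences. The inclusion $\mathrm{Cat}\to2\text{-}\mathrm{Cat}$ becomes an equivalence after inverting $\mathcal W$.*

Of the axioms for a basic localizer [C, 5.1], we use directly only the two-out-of-three property.

**Definition 2.3.** A *string of adjoints* is a family $(f^k)_{k\in\mathbb Z}$ of 1-cells, together with 2-cells
$$\varepsilon:f^kf^{k+1}\Rightarrow1,\qquad \eta:1\Rightarrow f^{k+1}f^k$$
satisfying the triangle identities. The exponents are indices, not powers. A 2-category *has adjoints* if every 1-cell has a left and a right adjoint; equivalently, every 1-cell is the term $f^0$ of a string. We write $2\text{-}\mathrm{Cat}_{\rm adj}$ for the full subcategory of these 2-categories.

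The next proposition is classical. See [DK], and [dH, 8.5] for 2-categories.

**Proposition 2.4.** *Let $\mathcal C$ be a simplicially enriched category such that $\pi_0\mathcal C$ is a groupoid. Then $\mathcal C(x,y)$ is naturally weakly equivalent to the space of paths from $x$ to $y$ in the classifying space of $\mathcal C$.*

**Corollary 2.5.** *If $A$ has adjoints, then $|A(x,y)|$ is the space of paths from $x$ to $y$ in $|A|$. A morphism of $2\text{-}\mathrm{Cat}_{\rm adj}$ is a weak equivalence if and only if it induces a bijection on connected components and weak equivalences on all hom-categories.*

*Proof.* Units and counits make every 1-cell invertible up to connected components of the hom-categories. ∎

**Remark 2.6.** Posets model all homotopy types, but 2-categories with adjoints whose hom-categories are posets model only 1-types. Indeed, if $f\le h$ and $g\le h$, then $fh^{-1}h^0h^1g$ lies below both $fh^1g\le g$ and $fh^{-1}g\le f$. Every component of a hom-poset is therefore codirected, hence contractible.

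## 3. From $\mathrm{Cat}$ to $2\text{-}\mathrm{Cat}_{\rm adj}$

*Throughout this section, $C$ is a category.*

**Definition 3.1.** The 2-category $L(C)$ has the objects of $C$. Its 1-cells are the composable words in the *letters* $a^k$, where $a:x\to y$ is an arrow of $C$ and $k\in\mathbb Z$. The letter $a^k$ goes from $x$ to $y$ if $k$ is even, and from $y$ to $x$ if $k$ is odd. The 2-cells are generated by
$$\varepsilon:a^ka^{k+1}\Rightarrow1,\qquad\eta:1\Rightarrow a^{k+1}a^k,\qquad \mu:a_1^0\cdots a_m^0\Rightarrow(a_1\cdots a_m)^0\quad(m\ge0).$$
The relations are the triangle identities, the relation $\mu=1$ for $m=1$, and the relations saying that substituting cells $\mu$ into a cell $\mu$ gives $\mu$.

Thus a 2-functor $L(C)\to A$ amounts to a lax functor $u:C\to A$, together with a string of adjoints through $u(a)$ for every arrow $a$.

**3.2.** For a word $s$, let $s^+$ and $s^-$ be the reversed words with all exponents raised, respectively lowered, by one. Nested units and counits make them the two adjoints of $s$. Hence $L(C)$ has adjoints.

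A *state* of a closed word $w$ is a 2-cell $1\Rightarrow w$. By taking mates, 2-cells $s\Rightarrow t$ correspond to states of $s^+t$, and also to states of $ts^-$. This gives a bijection, called *rotation*, from the states of $a^kw$ to those of $wa^{k-2}$.

Rotation commutes with any 2-cell acting on $w$. Rotating two letters $a^ka^{k+1}$ together commutes with applying $\varepsilon$ to them, because the double mate of $\varepsilon$ is $\varepsilon$.

**Definition 3.3.** A *basic word* is a word
$$a_j^{2r+1}\cdots a_1^{2r+1}\;b^{2r}\;a_m^{2r-1}\cdots a_{j+1}^{2r-1},\qquad b=a_1\cdots a_m,\quad 0\le j\le m,\quad r\in\mathbb Z.$$
Its even letter is its *root*, and its other letters are its *leaves*. A partition of the positions of a closed word is *admissible* if it is non-crossing and every block spells a basic word.

**3.4.** Every basic word is obtained from a word $a_m^1\cdots a_1^1b^0$ by a unique positive, zero or negative number of rotations. Rotating the mate of $\mu$ therefore gives it a canonical state. For $m=1$ this state is $\eta$.

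An admissible partition $\pi$ determines a state $[\pi]$ by induction. Remove a block which is an interval, take the state of what remains, and insert the canonical state of the block. By the interchange law the result does not depend on the choices. By 3.2, rotation sends $[\pi]$ to the state of the rotated partition.

**Lemma 3.5.** *Let $\pi$ be an admissible partition of $w'a^ka^{k+1}w''$. The two displayed letters lie in different blocks. Merging these blocks and deleting the two letters gives an admissible partition $\pi'$ of $w'w''$, and applying $\varepsilon$ to $[\pi]$ gives $[\pi']$.*

*Proof.* Exponents never increase along a basic word, so the blocks are different. The letters are adjacent, so $\pi'$ is non-crossing. By the interchange law we may assume that there is no other block.

One of the two letters is the root of a block $B$, and the other is a leaf of a block $B'$. Rotate, without separating the two letters, until the root of $B'$ comes last and has exponent $0$. Then $B'$ spells $c_n^1\cdots c_1^1c^0$, with $c_i=a$ for some $i$. The block $B$ either spells $a_m^1\cdots a_1^1a^0$ and immediately precedes $c_i^1$, or spells $a^2a_m^1\cdots a_1^1$ and immediately follows it.

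In both cases, inserting the state of $B$ and applying $\varepsilon$ amounts to applying to $c_i^1$ the mate $a^1\Rightarrow a_m^1\cdots a_1^1$ of $\mu$. The resulting word is basic. Its state is the mate of $\mu$ substituted into $\mu$, which is the canonical state. ∎

**Proposition 3.6.** *The map $\pi\mapsto[\pi]$ is a bijection from the admissible partitions of a closed word to its states. Hence 2-cells $s\Rightarrow t$ are the admissible partitions of $s^+t$. They compose by joining blocks and forgetting the middle word.*

*Proof.* The states $[\pi]$ include the identity of each empty word. They are stable under $\eta$, which inserts a block, and under $\varepsilon$, by Lemma 3.5. They are stable under $\mu$, which amounts to inserting its mate and applying $\varepsilon$ exactly $m$ times. This proves surjectivity.

Consider the strict monoidal category whose objects are the natural numbers and whose arrows $m\to n$ are the partitions of $m\sqcup n$, composed by joining and forgetting. Send a word to its length and each generating 2-cell to the partition with one block. The relations hold, since all the diagrams in them are connected. The resulting 2-functor sends $[\pi]$ to $\pi$. This proves injectivity and the last assertion. ∎

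**3.7.** Let $\sigma=(s_0\Rightarrow\dots\Rightarrow s_p)$ be a chain of 2-cells. A *position* of $\sigma$ is an occurrence of a letter in some $s_i$.

If $0<i<p$, a position of $s_i$ is a root for one of the two adjacent 2-cells and a leaf for the other. So a position is a leaf of at most one block, and we call the root of that block its *parent*.

The state of the composite is obtained from the juxtaposed states of
$$(s_0^+s_1)(s_1^+s_2)\cdots(s_{p-1}^+s_p)$$
by applying $\varepsilon$ repeatedly. By Lemma 3.5, each application merges two different blocks. Consequently the parent relation is a forest. Each of its trees gives one block of the composite, and the top of the tree is the root of that block.

**3.8.** Let $\widetilde C\subset L(C)$ consist of the words with all exponents zero and all 2-cells between them. By Proposition 3.6, a 2-cell $s\Rightarrow t$ of $\widetilde C$ is a division of $s$ into consecutive, possibly empty, pieces whose composites are the letters of $t$. So $\widetilde C$ is Bénabou's strictification of $C$.

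Every component of a hom-category of $\widetilde C$ has a terminal object, its one-letter word. The composition 2-functor $\widetilde C\to C$ is therefore a weak equivalence. So is its lax section $a\mapsto a^0$.

## 4. The case of trees

*Throughout this section, $T$ is the free category on a finite oriented tree $\Gamma$.*

**4.1.** Let $\Lambda$ be a set of letters $e^k$, with $e$ an edge of $\Gamma$. Let $G_\Lambda\subset L(T)$ consist of all objects, the words in $\Lambda$, and all 2-cells between them. We write $G$ when $\Lambda$ contains all such letters.

In a 2-cell $s\Rightarrow t$ of $G_\Lambda$ every block is a pair, of one of three kinds:

- a *cap* joins letters $e^k,\dots,e^{k+1}$ of $s$;
- a *cup* joins letters $e^{k+1},\dots,e^k$ of $t$;
- a *through strand* joins equal letters of $s$ and $t$.

The *rank* of a 2-cell is its number of through strands. The rank of a composite is at most that of either factor. A 2-cell of rank $n$ factors in exactly one way through a word of length $n$: first a 2-cell without cups, then one without caps.

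Number the gaps of a word $s$ of length $n$ by $1,\dots,n-1$. A gap is an *ascent* if it lies between letters $e^ke^{k+1}$, and a *descent* if it lies between letters $e^{k+1}e^k$. A set of gaps is *allowed* if it consists of ascents and descents and contains no two consecutive gaps of the same kind.

Call $s$ *alternating* if the set of all its gaps is allowed. The letters of a nonempty alternating word lie in a single pair $\{e^k,e^{k+1}\}$.

**4.2.** For a category $R$, let $\mathrm{Tw}(R)$ be its twisted arrow category, whose morphisms go from an arrow $f$ to an arrow $gfh$. The projection $\mathrm{Tw}(R)\to R$ is a natural weak equivalence. Hence $|G_\Lambda|$ is modelled by the bisimplicial set
$$X(\Lambda):\ q\mapsto N\,\mathrm{Tw}\big((G_\Lambda)_q\big).$$
An object of $(G_\Lambda)_q$ is a word with *cuts* $0=c_0\le\dots\le c_q=n$. The rank of an arrow is the sum of the ranks of its $q$ components. The arrows of rank at most $n$ define a bisimplicial subset $F_n\subset X(\Lambda)$.

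**Lemma 4.3.** *There is a weak equivalence, compatible with inclusions of the sets $\Lambda$,*
$$\bigvee_sD(s)\longrightarrow F_n/F_{n-1},$$
*where $s$ runs over the words of length $n$ in $\Lambda$ and $D(s)$ depends only on $s$. If $s$ is not alternating, then $D(s)$ is contractible.*

*Proof.* Fix $q$ and put $R=(G_\Lambda)_q$. For an object $s$ of length $n$, let $E(s)=(R/s)^{\rm op}\times(s/R)$ be the category of diagrams $u\to s\to t$. Let $E'(s)$ be the full subcategory of diagrams whose composite has rank less than $n$.

A simplex of $F_n$ outside $F_{n-1}$ has first vertex of rank $n$. The unique factorization of this vertex lifts the simplex uniquely to some $E(s)$. Thus, in degree $q$,
$$F_n/F_{n-1}=\bigvee_s NE(s)/NE'(s).$$

Let $K(s)$ be the poset of allowed sets of gaps which contain no cut. To $S\in K(s)$ associate the diagram $u_S\to s\to t_S$ with a cup at each descent of $S$, a cap at each ascent of $S$, and through strands elsewhere.

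This functor $K(s)\to E(s)$ has a right adjoint. It records the cups of $u\to s$ and the caps of $s\to t$ which join adjacent letters. A diagram lies in $E'(s)$ exactly when $u\to s$ has a cup or $s\to t$ has a cap. Since innermost cups and caps join adjacent letters, this happens exactly when the recorded set is nonempty. We obtain a weak equivalence
$$NK(s)/N(K(s)\smallsetminus\{\varnothing\})\longrightarrow NE(s)/NE'(s).$$

Now fix the underlying word $s$ and let $q$ and the cuts vary. The left-hand sides form a pointed bisimplicial set $D(s)$. Its $(q,p)$-simplices other than the base point consist of cuts $0=c_0\le\dots\le c_q=n$ and allowed sets $\varnothing=S_0\subseteq\dots\subseteq S_p$ containing no cut. An outer face which removes a nonempty piece lowers the rank, so it gives the base point. This proves the first assertion.

For fixed $p$, the simplicial set $D(s)_{\bullet,p}$ is a wedge indexed by the chains $S_\bullet$. Each summand is the simplex on the vertex set $\{0,\dots,n\}\smallsetminus S_p$, modulo the two faces opposite to $0$ and $n$. If $s$ is not alternating, this simplex has at least three vertices. The union of the two faces is then contractible, and so is the quotient. ∎

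**Proposition 4.4.** *Every category $G(x,y)$ has contractible classifying space.*

*Proof.* If $\Lambda$ consists of the letters $e^0$, then $G_\Lambda=T$, which is contractible. Enlarge $\Lambda$ one letter at a time, so that the exponents present for each edge always form an interval.

Suppose that $\Lambda'$ is obtained by adding $e^l$ next to $e^k$, with $l=k\pm1$. Every alternating word in $\Lambda'$ which contains $e^l$ is a word in $\{e^k,e^l\}$. By Lemma 4.3 and induction on the filtration,
$$H_*\big(X(\{e^k,e^l\}),X(\{e^k\})\big)\longrightarrow H_*\big(X(\Lambda'),X(\Lambda)\big)$$
is an isomorphism.

Apart from isolated objects, $G_{\{e^k\}}$ is a single arrow and $G_{\{e^k,e^l\}}$ is the free adjunction. Write $f$ for the letter with the lower exponent and $g$ for the other. Every word ending at the target of $f$ has a unique 2-cell to $f$ or to $gf$, according to its source. By Theorem 2.2(a), the free adjunction is contractible. So the relative homology groups vanish.

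Passing to the union, $|G|$ is acyclic. The 2-category $G$ has adjoints, so Corollary 2.5 applies to it. Its fundamental groupoid is generated by the edges of the tree $\Gamma$, because $e^{k+1}$ is inverse to $e^k$ there. Hence $|G|$ is simply connected, and therefore contractible. Its path spaces $|G(x,y)|$ are contractible too. ∎

**4.5.** We now compare $L(T)$ with $G$. Let $a=e_1\cdots e_m$ be an arrow of $T$, with $m\ge0$. The *expansion* $\bar a^k$ of the letter $a^k$ is the word $e_1^k\cdots e_m^k$ if $k$ is even, and $e_m^k\cdots e_1^k$ if $k$ is odd. The partition with one block gives 2-cells
$$\nu:\bar a^k\Rightarrow a^k\quad(k\text{ even}),\qquad \nu:a^k\Rightarrow\bar a^k\quad(k\text{ odd}).$$
The mate of a cell $\nu$ is again a cell $\nu$.

Let $\sigma$ be a chain of 2-cells in $R=L(T)(x,y)$. A set $D$ of positions of $\sigma$ is *saturated* if it contains the children of each of its elements. For such a set, define a chain $\sigma_D$ by expanding the letters in $D$ and modifying each block as follows.

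- If its root is not in $D$, keep a single block, in which the leaves belonging to $D$ are replaced by their edges.
- If its root is in $D$, then so are its leaves. Replace the block by the pairs which match each edge of the root with the same edge in a leaf.

The resulting partitions are admissible.

**Lemma 4.6.** (a) *The construction $\sigma\mapsto\sigma_D$ commutes with taking faces of $\sigma$, the set $D$ being restricted to the face.*

(b) *Suppose that $D$ and $D'=D\sqcup\{o\}$ are saturated. Then $\nu$ at the position $o$, with identities elsewhere, is a natural transformation between $\sigma_D$ and $\sigma_{D'}$. Its direction is determined by the parity of the letter at $o$.*

*Proof.* By Proposition 3.6 it suffices to compare partitions.

(a) Only the composite of two 2-cells needs checking. Consider one tree of the forest of 3.7. If its top is in $D$, then the whole tree is in $D$, and both constructions match equal edges. Otherwise, the part of the tree outside $D$ is connected and contains the top. Every edge of an expanded letter is joined to that part by a succession of pairs. So both constructions give a single block.

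(b) Consider the state of a 2-cell adjacent to $o$. If $o$ is a leaf, its root is not in $D'$. Applying $\nu$ replaces this leaf by its edges, which turns the partition for $D$ into the one for $D'$. If $o$ is a root, its leaves are in $D$. Applying $\nu$ merges the pairs of the partition for $D'$ into the block of the partition for $D$. ∎

**Proposition 4.7.** *The space $|L(T)|$ is contractible.*

*Proof.* It suffices to show that each $R=L(T)(x,y)$ is contractible.

For a $p$-simplex $\sigma$ of $NR$, let $Q(\sigma)$ be the space of functions $\lambda$ from its positions to $[0,1]$ such that $\lambda(o)=1$ whenever $o$ has a parent on which $\lambda$ is positive. This space is a union of faces of a cube, and its vertices are the characteristic functions of the saturated sets. It is contractible: since the parent relation is a forest, we can push the coordinates to $1$ one at a time, children before parents.

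A parent in a face of $\sigma$ is an ancestor in $\sigma$. So restriction makes $p\mapsto\coprod_\sigma Q(\sigma)$ a semisimplicial space. Let $Q$ be its realization, and let $\|NR\|$ be the realization of $NR$ without degeneracies. The projection $Q\to\|NR\|$ is a homotopy equivalence. Its two sections $\lambda=0$ and $\lambda=1$ are therefore homotopic.

Consider a cubical face of $Q(\sigma)$, with set of free coordinates $I$. By Lemma 4.6(b) and the interchange law, the chains $\sigma_D$ at its vertices form a functor $[p]\times[1]^I\to R$, each factor $[1]$ being oriented according to parity. The realizations of these functors glue to a map $|\Delta^p|\times Q(\sigma)\to|R|$. By Lemma 4.6(a), these maps glue in turn to a map $h:Q\to|R|$.

On the section $\lambda=0$, the map $h$ is the canonical equivalence $\|NR\|\to|R|$. On the section $\lambda=1$, it factors through $|G(x,y)|$, which is contractible by Proposition 4.4. Hence $|R|$ is contractible. ∎

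## 5. Equivalence of homotopy theories

Call a category a *tree* if it is free on a finite oriented tree. The *shape* of a $(q,p)$-simplex of the nerve of $L(C)$ is its image in the nerve of $L([0])$.

**Lemma 5.1.** *For every shape, the functor sending $C$ to the set of simplices of that shape is corepresented by a tree.*

*Proof.* By Proposition 3.6, a simplex of a given shape is a labelling of its words by objects and arrows of $C$ for which all blocks are basic words.

The case $q=0$ is trivial. For $q>1$ we glue $q$ trees successively at vertices, so we may assume $q=1$. If $p=0$, the shape is a word and the tree is an oriented path.

Let $p\ge1$. Consider the juxtaposed word $(s_0^+s_1)\cdots(s_{p-1}^+s_p)$ with its partition, and allow for the moment different labels on the two copies of each inner letter. A block with $m$ leaves is labelled by a functor $[m]\to C$. Inserting such a block attaches the category $[m]$ at one vertex. So these labellings are corepresented by a tree with the following property:

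$(*)$ Its edges correspond to the odd letters, and each even letter is labelled by the path formed by the leaves of its block.

It remains to require that the two copies of each inner letter have the same label. We impose these conditions one at a time, in the order in which $\varepsilon$ is applied in 3.7, deleting the two letters each time.

Each condition equates an edge $\alpha$ with a path $\gamma$. By Lemma 3.5 and $(*)$, the path $\gamma$ does not contain $\alpha$. Since the two letters are adjacent, $\alpha$ and $\gamma$ have the same source or the same target. Imposing $\alpha=\gamma$ therefore amounts to deleting $\alpha$ and identifying its other endpoint with the other endpoint of $\gamma$. These two vertices lie in different components of the tree with $\alpha$ removed. The result is again a tree, and it satisfies $(*)$ for the merged partition. ∎

**Theorem 5.2.** *For every category $C$, the natural 2-functors*
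$$C\longleftarrow\widetilde C\longrightarrow L(C)$$
*are weak equivalences.*

*Proof.* The first is treated in 3.8. For the second we use the method of acyclic models of Eilenberg and Mac Lane.

Let $\mathcal T$ be a small full subcategory of $\mathrm{Cat}$ containing a copy of every tree, and consisting of trees. Let $Y(C)$ be the diagonal of the nerve of either $\widetilde C$ or $L(C)$. By Lemma 5.1, each $Y_n$ is a coproduct of functors $\mathrm{Hom}(T_0,-)$ with $T_0\in\mathcal T$. For $\widetilde C$, one keeps only the shapes whose exponents are all zero.

We claim that
$$\operatorname*{hocolim}_{(T\to C)\in\mathcal T/C}Y(T)\longrightarrow Y(C)$$
is a weak equivalence. This can be checked in each simplicial degree, hence for $Y=\mathrm{Hom}(T_0,-)$. The source is then the nerve of the category of diagrams $T_0\to T\to C$. Its fibre over each functor $T_0\to C$ is a component with an initial object. This proves the claim.

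It therefore suffices to treat the case where $C$ is a tree. Both classifying spaces are then contractible, by 3.8 and Proposition 4.7. ∎

**5.3.** We construct a homotopy inverse to $L$. Let $A$ have adjoints. Define a simplicial set $N^\sharp A$ whose $m$-simplices are the lax functors $x:[m]\to A$, equipped with a string of adjoints through $x(i\le j)$ for all $i\le j$.

The projection $N^\sharp A\to N_lA$ is a trivial Kan fibration. Indeed, lifting against $\partial\Delta^m\subset\Delta^m$ requires the choice of one string if $m\le1$, and no choice if $m\ge2$.

Put $P(A)=\Delta/N^\sharp A$. By Theorem 2.2(b), the lax functor
$$P(A)\longrightarrow\Delta/N_lA\xrightarrow{\ \sup\ }A$$
is a weak equivalence. The image of each arrow comes with a string of adjoints. By Definition 3.1, this lax functor therefore extends to a 2-functor $LP(A)\to A$, which is natural in $A$. The lax functor $P(A)\to LP(A)$ is a weak equivalence by 3.8 and Theorem 5.2. Hence so is $LP(A)\to A$.

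**Theorem 5.4.** *The functors $L$ and $P$ preserve weak equivalences, and both composites are joined to the identity by natural weak equivalences. The classifying space functor induces an equivalence of $\infty$-categories*
$$2\text{-}\mathrm{Cat}_{\rm adj}\,[\text{weak equivalences}^{-1}]\ \simeq\ \mathrm{Spaces}.$$

*Proof.* Both functors preserve homotopy types naturally. We have the natural weak equivalence $LP(A)\to A$ of 5.3. In the other direction, there are natural weak equivalences
$$PL(C)\longrightarrow\Delta/N_lL(C)\longleftarrow\Delta/NC\longrightarrow C.$$
So $L$ induces an equivalence of localizations. Finally, $|L(C)|\simeq|C|$ naturally, and the localization of $\mathrm{Cat}$ is the $\infty$-category of spaces [Th]. ∎

**Corollary 5.5.** *For every basic localizer $\mathcal W$ of $2\text{-}\mathrm{Cat}$, the functors*
$$\mathrm{Cat}\xrightarrow{\ L\ }2\text{-}\mathrm{Cat}_{\rm adj}\hookrightarrow2\text{-}\mathrm{Cat}$$
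*become equivalences after inverting the morphisms of $\mathcal W$.*

*Proof.* By Theorem 2.2(c), all the natural weak equivalences above lie in $\mathcal W$. By two-out-of-three, $L$ and $P$ preserve $\mathcal W$, so they induce inverse equivalences. By Theorem 5.2, the displayed composite induces the same functor, up to isomorphism, as the inclusion of $\mathrm{Cat}$. That functor is an equivalence by Theorem 2.2(c). ∎

**Corollary 5.6.** *Every loop space is equivalent, as an $A_\infty$-space, to the classifying space of a strict monoidal category in which every object has a left and a right dual.*

*Proof.* Represent the given based space by a category $C$ with an object $x$, and take $L(C)(x,x)$. By Corollary 2.5 and Theorem 5.2, the corresponding one-object 2-category has the homotopy type of the component of $x$. ∎

## 6. Higher dimensions

**6.1.** An $n$-category *has adjoints* if every $k$-cell, for $1\le k<n$, has a left and a right adjoint, with triangle identities holding up to equivalence. Its hom-$(n-1)$-categories then have adjoints too.

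We define the classifying space of a strict $n$-category by the multisimplicial nerve. It agrees with the one given by Street's nerve [AM2].

For an object $x$ of $A$, put $\Omega A=A(x,x)$, based at the identity, and iterate. If $A$ is strict and has adjoints, Proposition 2.4 gives
$$|\Omega^kA|\simeq\Omega^k|A|\qquad(k\le n-1).$$
In the same way, the other iterated homs compute iterated path spaces.

**Lemma 6.2.** *Let $M$ be a strictly commutative monoid in $\mathrm{Cat}$ such that $\pi_0M$ is a group. Then $|M|$ is a 1-type.*

*Proof.* Translation by any object is a weak equivalence of $M$. Inverting the objects for addition is a filtered colimit of such translations. We may therefore assume that the objects form a group.

Let $H$ be the commutative monoid of arrows with source $0$. Every arrow is uniquely of the form $1_o+h$ with $h\in H$, and by the interchange law composition adds the elements $h$. Thus $M$ is the category associated with an action of $H$ by bijections on the set of objects. So $|M|$ is a covering space of the classifying space of $H$. The latter is a $K(H^{\rm gp},1)$, because $H$ is commutative [F]. ∎

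**Theorem 6.3.** *Let $A$ be a strict $n$-category with adjoints, with $3\le n<\infty$. Then $|A|$ is an $n$-type, and the universal cover of each of its components is weakly equivalent to a product of Eilenberg–Mac Lane spaces. The homotopy types obtained in this way are exactly those of strict $n$-groupoids with weak inverses.*

*Proof.* Since $n-1\ge2$, the Eckmann–Hilton argument makes $\Omega^{n-1}A$ a commutative monoid in $\mathrm{Cat}$. Its components form a group. By Lemma 6.2 and 6.1, $|A|$ is an $n$-type.

Let $B\subset A$ consist of an object $x$, its identity 1-cell, and all the higher cells from this identity to itself. By 6.1, $|B|$ is the universal cover of the component of $x$. The $n$-category $B$ is a commutative monoid, so its nerve is a connected simplicial commutative monoid. Such a monoid is weakly equivalent to a product of Eilenberg–Mac Lane spaces [DT].

Finally, the categories formed by the $(n-1)$-cells and $n$-cells of $A$ model $(n-1)$-fold path spaces of an $n$-type. They are therefore 1-types. Replace each by its fundamental groupoid. This operation preserves products, so it gives a strict $n$-category, weakly equivalent to $A$. By descending induction, using the units and counits, all its cells are weakly invertible. Conversely, a strict $n$-groupoid with weak inverses has adjoints. ∎

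**6.4.** By a *weak $n$-category* we mean an $(\infty,n)$-category whose spaces of $n$-cells between parallel $(n-1)$-cells are discrete [GH]. Its classifying space is given by the left adjoint to the inclusion of spaces. It is computed by taking the classifying spaces of all homs and then inverting the 1-cells.

If $A$ has adjoints, the last step changes nothing. Iterating this observation, the natural $E_{n-1}$-monoidal functor $\Omega^{n-1}A\to\Omega^{n-1}|A|$ identifies its target with the classifying space of its source. The source is an ordinary category. It is braided monoidal if $n=3$, and symmetric monoidal if $n\ge4$ [Lu, 5.1].

We use three further results, for each prime $p$.

- For a finite complex $X$, the space of based maps $B\mathbb Z/p\to X$ is weakly contractible [Mi].
- A connected infinite loop space with torsion fundamental group becomes contractible after $B\mathbb Z/p$-nullification followed by $p$-completion [McG].
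- A simply connected finite complex with only finitely many nonzero homotopy groups is contractible (Serre; see [MN]).

**Theorem 6.5.** *Let $A$ be a weak $n$-category with adjoints, with $3\le n<\infty$. Then $|A|$ is not equivalent to $S^2$. If $n\ge4$ and $|A|$ is equivalent to a simply connected finite complex, then $|A|$ is contractible.*

*Proof.* Suppose first that $n\ge4$ and that $X=|A|$ is a simply connected finite complex. By 6.4, $\Omega^{n-1}X$ is the classifying space of a symmetric monoidal category whose components form a group. It is therefore an infinite loop space [Se]. So is the universal cover $Z$ of its base component.

By Miller's theorem, $X$ is $B\mathbb Z/p$-null. This property passes to loop spaces and to their universal covers, so $Z$ is $B\mathbb Z/p$-null. By McGibbon's theorem, every $p$-completion of $Z$ is contractible. Since $Z$ is simply connected and of finite type, it is contractible. Thus $X$ has only finitely many nonzero homotopy groups, and it is contractible.

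Now suppose that $n=3$ and $|A|\simeq S^2$. Then $M=\Omega^2A$ is a braided category with duals, and $|M|\simeq\Omega^2S^2$ as an $E_2$-space. Choose an object $b$ representing a generator $\iota$ of $\pi_2S^2$, with duality maps $1\to b\otimes b^*$ and $b^*\otimes b\to1$.

Join these two maps either by the braiding $c_{b,b^*}$ or by $c_{b^*,b}^{-1}$. This gives two endomorphisms of the unit. Their classes in $\pi_1|M|=\pi_3S^2$ differ by the class of the double braiding. Up to sign, this is the Whitehead product $[\iota,-\iota]$, which is twice a generator. So some endomorphism $\alpha$ of the unit has a nonzero class $d\in\pi_3S^2=\mathbb Z$.

The powers of $\alpha$ define a braided functor to $M$ from the symmetric monoidal category with one object and endomorphism monoid $\mathbb N$. Delooping twice gives a map $K(\mathbb Z,3)\to S^2$ inducing multiplication by $d$ on $\pi_3$. It lifts along the Hopf fibration to $S^3$.

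Let $p$ be an odd prime not dividing $d$. A generator of $H^3(S^3;\mathbb F_p)$ pulls back to a nonzero multiple of the fundamental class of $K(\mathbb Z,3)$. The Steenrod operation $P^1$ vanishes on the first class and not on the second. This is a contradiction. ∎

**Corollary 6.6.** *Let $2\le n<\infty$. The following conditions are equivalent:*

(i) *every homotopy type is the classifying space of a strict $n$-category with adjoints;*

(ii) *$S^2$ is the classifying space of a weak $n$-category with adjoints;*

(iii) *$n=2$.*

*Proof.* A strict $n$-category determines a weak one with the same classifying space, so (i) implies (ii). Theorem 6.5 shows that (ii) implies (iii), and Theorem 5.4 shows that (iii) implies (i). ∎
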